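\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}} \def\P{\mathbb{P}} \def\Q{\mathbb{Q}} \def\R{\mathbb{R}}
\def\N{\mathbb{N}} \def\T{\mathbb{T}} \def\Sb{\mathbb{S}}
\def\Fc{\mathcal{F}} \def\Gc{\mathcal{G}} \def\Hc{\mathcal{H}} \def\Mc{\mathcal{M}}
\def\Cc{\mathcal{C}} \def\Kc{\mathcal{K}} \def\Lc{\mathcal{L}} \def\Wc{\mathcal{W}}
\def\pp{\mathsf{P}} \def\dd{\mathsf{D}} \def\1{\mathbf{1}}
\def\om{\omega} \def\Om{\Omega} \def\eps{\varepsilon}
\def\bm{\boldsymbol{\mu}} \def\bl{\boldsymbol{\lambda}}

\title{Duality of martingale transport on the Skorokhod space\\ for measurable payoffs}
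\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the duality of martingale optimal transport on c\`adl\`ag paths with no regularity assumption on the payoff. For finitely many marginals and any bounded Borel payoff, we compute the pathwise superhedging price over strategies with a bounded number of trades. It is the limit of the transport values over processes that stay uniformly close to a calibrated martingale. This characterizes the absence of a duality gap and strengthens the dualities of Guo, Tan and Touzi. A gap can occur for bounded continuous payoffs. Once the superhedges are closed under lower limits, the duality holds for every non-negative Borel payoff and every peacock, with finitely or infinitely many marginals.

\medskip\noindent{\bf Key words.} Martingale transport, robust superhedging, capacitability, Helly selection.

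\smallskip\noindent{\bf AMS subject classification.} 60G44, 49Q22, 91G20.
\end{abstract}

\section{Introduction}

In the Monge--Kantorovich problem, duality does not depend on the regularity of the cost: Kellerer \cite{Kellerer} proved it for all bounded Borel costs. Martingale optimal transport, introduced by Beiglb\"ock, Henry-Labord\`ere \& Penkner \cite{BHLP} and Galichon, Henry-Labord\`ere \& Touzi \cite{GHLT}, restricts the couplings to martingales. Its dual is the robust superhedging problem of Hobson \cite{Hobson}. Measurable payoffs are more delicate here, and already in one period the dual has to be relaxed, see Beiglb\"ock, Nutz \& Touzi \cite{BNT}.

This paper is about the continuous-time problem on the space $\Om$ of c\`adl\`ag paths. Given marginals $\bm=(\mu_t)_{t\in\T}$ and a payoff $\xi$, let $\pp$ be the supremum of $\E[\xi(M)]$ over the martingales $M$ with these marginals. One asks whether $\pp$ is the least cost $\sum_t\mu_t(\lambda_t)$ of a superhedge
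\[
\sum_t\lambda_t(\om_t)+\int_0^1H_t(\om)\cdot d\om_t\ \ge\ \xi(\om)\qquad\text{for all }\om\in\Om .
\]

Dolinsky \& Soner \cite{DS} proved this for payoffs that are uniformly continuous in a Skorokhod metric, assuming a moment of order $p>1$ when there are several marginals. Guo, Tan \& Touzi \cite{GTT} need only first moments. They establish two non-pathwise dualities for payoffs that are upper semicontinuous in the $S$-topology and insensitive to small time shifts. Their pathwise duality requires Skorokhod uniform continuity in addition.

The closest later work is Cheridito, Kiiski, Pr\"omel \& Soner \cite{CKPS}. Following Vovk \cite{Vovk} and Perkowski \& Pr\"omel \cite{PP}, they hedge with lower limits of simple integrals. They obtain duality for payoffs that are upper semicontinuous in a regularized $S$-topology, and for Borel payoffs after taking a Fatou closure. Their constraints must be continuous in that topology and include a moment of order $q>1$. This covers a terminal marginal, but intermediate marginals are imposed on short time intervals rather than at dates. Quasi-sure dualities are due to Nutz \cite{Nutz}, when the diffusion dominates the jumps, and to Bouchard \& Tan \cite{BT}, under continuity assumptions. For continuous paths, see Hou \& Obl\'oj \cite{HO} and Bartl, Kupper, Pr\"omel \& Tangpi \cite{BKPT}.

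Our main contribution is to remove the regularity of $\xi$. Let $\dd$ be the superhedging price over predictable strategies with a bounded number of trades. Let $\pp_\eps$ be the supremum of $\E[\xi(Y)]$ over the adapted processes $Y$ that stay within distance $\eps$ of a martingale with marginals $\bm$. We prove that
\[
\dd=\lim_{\eps\downarrow0}\pp_\eps\qquad\text{for finite $\T$ and every bounded Borel payoff.}
\]
It follows that $\pp=\dd$ for all bounded Borel payoffs that are locally uniformly continuous in the supremum norm, with no regularity in time. The non-pathwise dualities of \cite{GTT} become pathwise under the same hypotheses, and the pathwise duality of \cite{GTT} holds with two of its hypotheses deleted.

The statement one would like best is $\pp=\dd$ for all Borel payoffs and all $\T$. We show that it fails, even for a bounded continuous payoff. We then show that it is true, with no further hypothesis, for the Fatou closure of the hedging set.

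As in \cite{Kellerer,BNT,CKPS}, the proof rests on Choquet's capacitability argument. The new ingredient is a Borel, non-anticipative version of Helly's selection theorem, which lets us run this argument without enlarging the set of strategies. Martingales close to the price process are the consistent price systems of markets with transaction costs, see Campi \& Schachermayer \cite{CS} and Dolinsky \& Soner \cite{DS2}. A limit of perturbed primal problems also appears in \cite{HO}, for uniformly continuous payoffs.

Section 2 defines the problems and Section 3 states the results. Sections 4, 5 and 6 contain the proofs. The tools that we quote are stated in the Appendix.

\section{Martingale optimal transport}

Let $\Om=\mathbb D([0,1],\R^d)$, with canonical process $X$, canonical filtration $(\Fc_t)$ and norm $\|\om\|=\sup_t|\om_t|$. The Borel sets of $\Om$ are the elements of $\Fc_1$, and all payoffs are Borel. We write $\Lc(Z)$ for the law of $Z$ and $\Wc_1$ for the Wasserstein distance of order one.

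\subsection{Primal problems}

Let $\T\subseteq[0,1]$ contain $1$. A \emph{peacock} is a family $\bm=(\mu_t)_{t\in\T}$ of probability measures on $\R^d$ with finite first moments, non-decreasing in convex order and weakly right-continuous on $\T$. Let $\Mc(\bm)$ be the set of laws on $\Om$ under which $X$ is a martingale and $\Lc(X_t)=\mu_t$ for all $t\in\T$. It is non-empty, see \cite[Remark 2.2]{GTT}. Put
\[
\pp(\bm,\xi):=\sup_{\P\in\Mc(\bm)}\E^\P[\xi].
\]

\begin{Definition}
An \emph{$\eps$-plan} for $\bm$ is a pair $(Y,M)$ of adapted c\`adl\`ag processes, on some filtered probability space satisfying the usual conditions, such that $M$ is a martingale, $\Lc(M)\in\Mc(\bm)$ and $\|Y-M\|\le\eps$. We set
\[
\pp_\eps(\bm,\xi):=\sup\big\{\E[\xi(Y)]:(Y,M)\text{ is an $\eps$-plan}\big\},\qquad
\pp_{0+}:=\inf_{\eps>0}\pp_\eps\ \ge\ \pp_0=\pp .
\]
\end{Definition}

\subsection{Dual problems}

Let $h:(0,1]\to\R^d$ be a step function, equal to $h_k$ on $(\theta_{k-1},\theta_k)$, where $0=\theta_0<\dots<\theta_K=1$. Its values at the points $\theta_k$ are arbitrary. Define
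\[
(h\cdot\om):=\sum_{k=1}^K\Big[h_k\cdot(\om_{\theta_k-}-\om_{\theta_{k-1}})+h(\theta_k)\cdot(\om_{\theta_k}-\om_{\theta_k-})\Big].
\]
Let $V(h)$ be the total variation of $h$, extended by $0$ outside $(0,1]$. Summation by parts gives
\begin{equation}\label{eq:V}
|(h\cdot\om)|\le V(h)\,\|\om\|.
\end{equation}
For a step path $\om$ one has $(h\cdot\om)=\sum_th(t)\cdot\Delta\om_t$, and step paths are uniformly dense in $\Om$. Hence, for step functions $h^n$ and $h$,
\begin{equation}\label{eq:conv}
h^n\to h\text{ pointwise and }\sup_nV(h^n)<\infty\quad\Longrightarrow\quad(h^n\cdot\om)\to(h\cdot\om).
\end{equation}

\begin{Definition}
An \emph{elementary strategy} is a bounded Borel map $H:(0,1]\times\Om\to\R^d$ such that:

(i) $H$ is predictable, that is, $H_t(\om)$ depends only on the restriction of $\om$ to $[0,t)$;

(ii) there are $K\in\N$ and Borel maps $0=\theta_0\le\dots\le\theta_K=1$ on $\Om$ such that $H(\om)$ is constant on each interval $(\theta_{k-1}(\om),\theta_k(\om))$.
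\end{Definition}

We write $(H\cdot\om)$ for $(H(\om)\cdot\om)$, and $V(H):=\sup_\om V(H(\om))<\infty$. A \emph{portfolio} $(\bl,H)$ consists of an elementary strategy $H$ and finitely many continuous functions $\lambda_t$ of linear growth, with $t\in\T$. Its cost is $\bm(\bl):=\sum_t\mu_t(\lambda_t)$. Its gain is $\bl(\om)+(H\cdot\om)$, where $\bl(\om):=\sum_t\lambda_t(\om_t)$.

\paragraph{Elementary dual problems.} Define
\[
\dd(\bm,\xi):=\inf\big\{\bm(\bl):\ \bl(\om)+(H\cdot\om)\ge\xi(\om)\text{ for all }\om\in\Om\big\}.
\]
Let $\dd^\ell\ge\dd$ be the same infimum restricted to left-continuous $H$.

\paragraph{Closed dual problem.} For $z\ge0$, let $\Cc_z$ be the smallest set of functions $\Om\to[0,\infty]$ that contains all non-negative gains of portfolios of cost at most $z$, and contains $\liminf_nf_n$ whenever it contains every $f_n$. This is the Fatou closure of \cite{CKPS}. For $\xi\ge0$, put
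\[
\overline\dd(\bm,\xi):=\inf\{z\ge0:\ f\ge\xi\text{ for some }f\in\Cc_z\}.
\]

\begin{Remark}\label{rem:GTT}
Three duals are considered in \cite{GTT}. The first is $\dd_1=\inf_{\bl}\{\bm(\bl)+\sup_\P\E^\P[\xi-\bl]\}$, with the supremum over all martingale measures. The other two are posed on non-negative paths starting from $(1,\dots,1)$, for peacocks carried by such paths. In $\dd_2$ the dynamic gain is any process that starts at $0$ and is a supermartingale under every martingale measure on these paths. In $\dd_3$ it must also be the integral of a left-continuous strategy of finite variation. The gain process of an elementary strategy is a martingale under every martingale measure, by Lemma \ref{lem:weak} below. Therefore
\[
\pp\le\dd_1\le\dd,\qquad\pp\le\dd_2\le\dd,\qquad\pp\le\dd_3\le\dd^\ell .
\]
\end{Remark}

\section{Main results}

\subsection{Finitely-many marginal constraints}

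\begin{Theorem}\label{th:main}
Let $\T$ be finite and let $\xi$ be bounded and Borel. Then, for every peacock $\bm$,
\[
\dd(\bm,\xi)=\pp_{0+}(\bm,\xi).
\]
In particular, $\pp=\dd$ if and only if $\eps\mapsto\pp_\eps(\bm,\xi)$ is continuous at $0$.
\end{Theorem}

We next give conditions under which this criterion is met. Let $\T=\{0=t_0<\dots<t_m=1\}$. For $a\in(0,1)$, define two continuous non-decreasing maps $f_a,b_a$ of $[0,1]$ that fix $\T$. On each $[t_{i-1},t_i]$, the map $f_a$ is constant on the first fraction $a$ of the interval and affine afterwards. The map $b_a$ is constant on the last fraction $a$ and affine before. Let $\rho_i$ be the Skorokhod distance on $[t_{i-1},t_i]$, that is, the infimum of $\sup|\gamma-\mathrm{id}|+\sup|\om\circ\gamma-\om'|$ over increasing homeomorphisms $\gamma$ of this interval. Put
\[
\rho_\T(\om,\om'):=\sum_{i=1}^m\rho_i(\om,\om')+\Big|\int_0^1(\om_t-\om'_t)\,dt\Big|\ \le\ (m+1)\|\om-\om'\|.
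\]
The following conditions are implied by Assumptions 3.9, 3.10(1), 3.10(2) and 3.12 of \cite{GTT}, respectively.
\begin{itemize}
\item[(S)] $\limsup_n\xi(\om^n)\le\xi(\om)$ whenever $\om^n\to\om$ in the $S$-topology and $\om^n_t\to\om_t$ for all $t\in\T$.
\item[(T1)] $|\xi(\om)-\xi(\om\circ f_a)|\le\alpha(a)\big(1+\sum_i|\om_{t_i}|+\int_0^1|\om_t|dt\big)$ for small $a$, where $\alpha(0+)=0$.
\item[(T2)] The same inequality holds with $b_a$ in place of $f_a$.
\item[(Sk)] $\xi$ is $\rho_\T$-uniformly continuous on every ball $\{\|\om\|\le R\}$.
\end{itemize}

\begin{Theorem}\label{th:regular}
Let $\T=\{0=t_0<\dots<t_m=1\}$, let $\bm$ be a peacock and let $\xi:\Om\to\R$ be Borel.

{\rm(i)} If $\xi$ is bounded, and uniformly continuous for $\|\cdot\|$ on every ball, then $\pp=\dd$.

{\rm(ii)} If $\xi$ is bounded from above and satisfies {\rm(S)} and {\rm(T1)}, then $\pp=\dd$.

{\rm(iii)} If $\xi$ is bounded and satisfies {\rm(Sk)} and {\rm(T2)}, then $\pp=\dd^\ell$.
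\end{Theorem}

Part (i) covers any bounded continuous function of finitely many values, jumps, running extrema and time averages of the path, monitored at arbitrary dates. Note that $\om\mapsto\om_s$ with $s\notin\T$ is continuous neither for $\rho_\T$ nor for the $S$-topology. By Remark \ref{rem:GTT}, part (ii) contains \cite[Theorem 3.11]{GTT}, and it replaces the abstract supermartingale of $\dd_2$ by a bounded number of trades. Part (iii) contains \cite[Theorem 3.13]{GTT}, where (S) and (T1) are also assumed.

The next two examples show that uniformity cannot be dropped in (i), and that $\dd$ cannot be replaced there by $\dd^\ell$. In both, $d=1$, $\T=\{0,1\}$, $\mu_0=\delta_1$ and $\mu_1=\frac12(\delta_0+\delta_2)$.

\begin{Example}[A gap for a continuous payoff]\label{ex:cont}
Let $\om^{n,\pm}:=1\pm(1-\frac1n)\1_{[1/n,1]}$ for $n\ge2$. These paths form a closed set for the Skorokhod topology, because their jump times tend to $0$ while their jump sizes do not. This set is disjoint from the closed set $\{\om_1\in\{0,2\}\}$. Let $\xi:\Om\to[0,1]$ be continuous, equal to $1$ on the first set and to $0$ on the second. Then $\pp=0$. The uniform law $\P_n$ on $\{\om^{n,+},\om^{n,-}\}$ is a martingale measure, $\E^{\P_n}[\xi]=1$, and $\E^{\P_n}[\bl]\to\bm(\bl)$ for every $\bl$. Hence $\dd_1=\dd_2=\dd_3=\dd=1$.
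\end{Example}

\begin{Example}[Left-continuous strategies are too few]
Let $\xi(\om)$ be the jump $\Delta\om_{1/2}$, truncated at $\pm2$. Under $\Mc(\bm)$ the paths stay in $[0,2]$, so $\dd=\pp=0$ by Theorem \ref{th:regular}(i). Take a superhedge with $H$ adapted, left-continuous and of finite variation, and let $h$ be the value of $H$ along the constant path $1$. The paths $1+\1_{[1/2,1]}$ and $1-\1_{[1/2-1/n,1]}$ give
\[
\lambda_0(1)+\lambda_1(2)+h(\tfrac12)\ge1,\qquad\lambda_0(1)+\lambda_1(0)-h(\tfrac12-\tfrac1n)\ge0 .
\]
Adding and letting $n\to\infty$ yields $\dd^\ell\ge\dd_3\ge\frac12$.
\end{Example}

\subsection{Infinitely-many marginal constraints}

For infinite $\T$, the value $\dd$ is by definition the infimum of its values over the finite subsets of $\T$ containing $1$. So Theorem \ref{th:main} still computes it. A gap now appears for very regular payoffs.

\begin{Example}
Let $\T=[0,1]$, with $\mu_t=\delta_1$ for $t<\frac12$ and $\mu_t=\frac12(\delta_0+\delta_2)$ for $t\ge\frac12$. Let $\xi$ be $\sup_t\om_t$, truncated to $[0,2]$. The only transport plan has a single jump, so $\pp=\frac32$. Any finite set of these marginals is matched by a Brownian motion started at $1$, stopped at $\{0,2\}$, and time-changed into a short interval ending at $\frac12$. Hence $\dd\ge1+\int_1^2dx/x>\frac32$.
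\end{Example}

Lower limits remove the gap in all cases.

\begin{Theorem}\label{th:complete}
Let $\T\subseteq[0,1]$ be any set containing $1$. For every peacock $\bm$ and every Borel $\xi:\Om\to[0,\infty]$,
\[
\pp(\bm,\xi)=\overline\dd(\bm,\xi).
\]
\end{Theorem}

\begin{Remark}
In the setting of Theorem \ref{th:regular}, one lower limit suffices when $\xi\ge0$ is lower semicontinuous for the Skorokhod topology. Indeed, $\xi$ is then an increasing limit of non-negative bounded Lipschitz functions, to which part (i) applies. We do not know whether one lower limit always suffices. Nor do we settle, for general Borel payoffs, the question of \cite[Remark 2.4]{GTT} on writing the dynamic gain as a single stochastic integral. Under the hypotheses of \cite{GTT}, Theorem \ref{th:regular}(ii) makes this aggregation unnecessary.
\end{Remark}

\section{Proof of the duality $\dd=\pp_{0+}$}

In this section $\T$ is finite.

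\subsection{Weak duality}

\begin{Lemma}\label{lem:weak}
Let $H$ be elementary. On a filtered probability space satisfying the usual conditions, let $Y$ be adapted and c\`adl\`ag and let $M$ be a c\`adl\`ag martingale. Then $\E[(H(Y)\cdot M)]=0$. Consequently, $\pp_{0+}\le\dd$ for every $\xi$ bounded from above.
\end{Lemma}

\begin{proof}
The process $G:=H(Y)$ is predictable, since $G_t$ is a Borel function of $t$ and of the path $Y$ stopped just before $t$. Write $G=G_-+(G-G_-)$. The first term is a finite sum of processes $h\1_{(\sigma,\sigma']}$, with stopping times $\sigma\le\sigma'$ and $h$ bounded and $\Fc_\sigma$-measurable. The second is predictable and is non-zero at a bounded number of times. So it is a finite sum of processes $h\1_{\{\sigma\}}$, with $\sigma$ predictable and $h$ bounded and $\Fc_{\sigma-}$-measurable. By the optional and predictable stopping theorems, each term has an integrable gain of mean zero.

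Now let $(\bl,H)$ superhedge $\xi$ and let $(Y,M)$ be an $\eps$-plan. By \eqref{eq:V},
\[
\E[\xi(Y)]\le\sum_t\int\sup_{|y|\le\eps}\lambda_t(x+y)\,\mu_t(dx)+\eps V(H).
\]
By dominated convergence, the right-hand side tends to $\bm(\bl)$ as $\eps\downarrow0$.
\end{proof}

\subsection{Reduction to bounded paths with few oscillations}

For $R,\eta>0$ and $L\in\N$, put $\tau_0:=0$ and, with $\inf\emptyset=\infty$,
\begin{gather*}
\tau_{k+1}:=\inf\{t\in(\tau_k,1]:|\om_t-\om_{\tau_k}|>\eta\},\qquad\zeta_R:=\inf\{t\in[0,1]:|\om_t|>R\},\\
\zeta:=\zeta_R\wedge\tau_L\wedge1,\qquad\Om_0:=\{\zeta_R=\tau_L=\infty\}.
\end{gather*}
These times are Borel. The restriction of $\om$ to $[0,t)$ determines which of them are smaller than $t$, and the values of those that are.

\begin{Lemma}\label{lem:loc}
Let $B,\delta>0$. There exist $R\ge1$ and, for each $\eta>0$, an integer $L$ with the following property. Suppose that $|\xi|\le B$ and that $(\bl,H)$ superhedges $\xi$ on $\Om_0$, with $V(H)\le B$ and $|\lambda_t(x)|\le B(1+|x|)$. Then $\dd(\bm,\xi)\le\bm(\bl)+\delta$. If $H$ is left-continuous, the same bound holds for $\dd^\ell$.
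\end{Lemma}

\begin{proof}
Let $H':=H\1_{(0,\zeta]}$. Then $H'=H$ on $\Om_0$, and $|(H'\cdot\om)|\le B(R\vee|\om_\zeta|)$ by \eqref{eq:V}. Therefore, on all of $\Om$,
\[
\xi(\om)-\bl(\om)-(H'\cdot\om)\le B\sum_{t\in\T}(|\om_t|-R)^++(2|\T|+2)B\,(G_1+G_2),
\]
where $G_1:=|\om_{\zeta_R}|\1_{\{\zeta_R\le1\}}$ and $G_2:=R\1_{\{\|\om\|\le R,\ \tau_L\le1\}}$. It suffices to superhedge the right-hand side cheaply with a left-continuous strategy.

On $\{\zeta_R\le1\}$ we have $|\om_{\zeta_R}|\ge R$. With $u:=\om_{\zeta_R}/|\om_{\zeta_R}|$, we get the Doob-type inequality (compare \cite{BHR})
\[
G_1\le2(|\om_1|-R/2)^+-2u\cdot(\om_1-\om_{\zeta_R})\1_{\{\zeta_R\le1\}} .
\]
So the costs of $G_1$ and of $\sum_t(|\om_t|-R)^+$ tend to $0$ as $R\to\infty$, independently of $\eta$ and $L$.

Fix $R$ and $\eta$, and let $\phi(x):=(1+|x|^2)^{1/2}$. By strict convexity there is $c>0$ such that $\phi(y)-\phi(x)-\nabla\phi(x)\cdot(y-x)\ge c$ whenever $|x|,|y|\le R$ and $|x-y|\ge\eta$. With $\sigma_k:=\tau_k\wedge1$ for $k\le L$ and $\sigma_{L+1}:=1$, telescoping gives
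\[
\frac{cL}{R}\,G_2\le\phi(\om_1)-\sum_{k=0}^L\nabla\phi(\om_{\sigma_k})\cdot(\om_{\sigma_{k+1}}-\om_{\sigma_k}).
\]
So $G_2$ costs at most $R\mu_1(\phi)/(cL)$, which tends to $0$ as $L\to\infty$.
\end{proof}

\subsection{A non-anticipative Helly selection}

For each $\om$, Helly's theorem gives a pointwise convergent subsequence of $(H^n(\om))_n$. We need the limit to be Borel and predictable. We obtain this by keeping each position for as long as infinitely many of the $H^n$ allow.

\begin{Lemma}\label{lem:helly}
Let $E\subset\R^d$ be finite and $K\in\N$. Let $(H^n)$ be $E$-valued elementary strategies whose paths have at most $K$ discontinuity points. Then there is an $E$-valued elementary strategy $H$ such that, for every $\om$, some subsequence of $(H^n(\om))_n$ converges pointwise on $(0,1]$ to $H(\om)$.
\end{Lemma}

\begin{proof}
(i) \emph{Construction.} Order $E$. For each $\om$ we define times $0=s_0<s_1<\cdots$, infinite sets $\N=J_0\supseteq J_1\supseteq\cdots$, and $H$ on $(0,s_k]$, so that $H^n\to H$ on $(0,s_k]$ along $J_k$. Suppose that $s:=s_k<1$ and $J:=J_k$ are given. For $v\in E$, let
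\[
I_v:=\big\{t\in(s,1]:\text{ for every }r\in(s,t],\ H^n\equiv v\text{ on }[r,t]\text{ for infinitely many }n\in J\big\}.
\]
Each $I_v$ is empty or is an interval with left endpoint $s$.

Some $I_v$ is non-empty. To see this, list the discontinuity points of $H^n$ as a vector of $[0,1]^K$, padded with zeros, and take a subsequence of $J$ along which these vectors converge. Choose $t>s$ such that no coordinate of the limit lies in $(s,t]$. Pass to a further subsequence along which $H^n_t$ is a constant $v$. Then $t\in I_v$.

Let $v$ be the first element of $E$ with $I_v\ne\emptyset$, and put $s_{k+1}:=s':=\sup I_v$. Let
\[
e_l:=\frac{s'-s}{l+2},\qquad I^l:=[s+e_l,s']\ \text{ if }s'\in I_v,\qquad I^l:=[s+e_l,s'-e_l]\ \text{ otherwise}.
\]
Let $n_0:=0$, and let $n_l$ be the least $n\in J$ larger than $n_{l-1}$ with $H^n\equiv v$ on $I^l$. Let $w$ be the first element of $E$ such that $H^{n_l}_{s'}=w$ for infinitely many $l$. Set
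\[
J_{k+1}:=\{n_l:H^{n_l}_{s'}=w\},\qquad H:=v\text{ on }(s,s'),\qquad H_{s'}:=w.
\]
Then $H^n\to H$ on $(0,s']$ along $J_{k+1}$. Note that $w=v$ if $s'\in I_v$, so $H=v$ on $I_v$.

(ii) \emph{Termination.} Suppose that $s'<1$, and let $a>0$ satisfy $s<s'-a$ and $s'+a<1$. We claim that all but finitely many $n\in J_{k+1}$ have a discontinuity in $(s'-a,s'+a)$. Otherwise, infinitely many $H^{n_l}$ are equal to $v$ on $I^l\cup(s'-a,s'+a)$. This gives $s'+a/2\in I_v$, contradicting the definition of $s'$.

So if $s_k<1$, then for large $n\in J_k$ the path $H^n(\om)$ has a discontinuity near each of the distinct points $s_1,\dots,s_k$. Hence $k\le K$, and the construction reaches time $1$ in at most $K+1$ steps.

(iii) \emph{Measurability.} For Borel times $r\le t$, the event $\{H^n\equiv v\text{ on }[r,t]\}$ is Borel. Indeed, it can be tested at $r$, at $t$, at the rationals and at the Borel partition points of $H^n$. In the definition of $I_v$ it suffices to take $r$ rational, and $s'$ is the supremum of the rationals in $I_v$. By induction, $s_k$, $v$, $w$ and the events $\{n\in J_k\}$ are Borel. Thus $H$ is Borel, with partition points $s_k$.

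(iv) \emph{Predictability.} Let $\om=\om'$ on $[0,t)$. Then $H^n(\om)=H^n(\om')$ on $(0,t]$ for all $n$. Suppose that $(s_k,J_k)$ is the same for both paths and that $s_k<t$. The sets $I_v\cap(0,t]$ then agree for every $v$, so the same $v$ is selected. If $t\in I_v$, then $H_t(\om)=v=H_t(\om')$. Otherwise $I_v$ is the same for both paths and $s'\le t$. In that case $w$ and $J_{k+1}$ are also the same, since they involve the $H^n$ only on $(0,s']$. If $s'=t$ we are done, and if $s'<t$ we repeat the argument with $k+1$.
\end{proof}

\subsection{Construction of approximate martingale measures}

For rational $q\in[0,1]$, let $\mathcal A_q$ be the countable algebra generated by the sets $\{X^i_r<c\}$, with $r\le q$ and $c$ rational. It generates $\Fc_q$. Fix a countable family $\Phi$ of $1$-Lipschitz functions, dense among all such functions for locally uniform convergence. We call \emph{tests} the function $0$ and the countably many functions
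\[
\varphi(X_t)-\mu_t(\varphi)\qquad\text{and}\qquad\pm\sum_{j=1}^n\1_{A_j}(X^i_1-X^i_{q_j}).
\]
Here $t\in\T$, $\varphi\in\Phi$, $i\le d$, the times $q_1<\dots<q_n$ are rational, and the sets $A_j\in\mathcal A_{q_j}$ are disjoint.

\begin{Proposition}\label{prop:Q}
Let $\xi$ be bounded and Borel, let $z<\dd(\bm,\xi)$ and let $N\in\N$. There is a probability measure $\Q$ on $\Om$, carried by a bounded set of paths, such that
\[
\E^\Q[\xi]\ge z+N\,\E^\Q[g]\qquad\text{for every test }g.
\]
\end{Proposition}

\begin{proof}
Choose $\delta>0$ with $z+2\delta<\dd(\bm,\xi)$. Apply Lemma \ref{lem:loc} with
\[
B:=\|\xi\|_\infty+|z|+\delta+N\big(2+\mu_1(|x|)\big),\qquad\eta:=\delta/(8N),
\]
to obtain $R$, $L$ and $\Om_0$. Choose $\kappa>0$ with $2RL\sqrt d\,\kappa\le\delta/2$. Let $\Kc$ be the set of portfolios such that each $\lambda_t$ is $N$-Lipschitz with $\mu_t(\lambda_t)=0$, and $H$ takes values in $\kappa\mathbb Z^d$ with $V(H)\le2N$. Call $A\subseteq\Om_0$ \emph{small} if some $(\bl,H)\in\Kc$ satisfies
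\[
z+\delta+\bl(\om)+(H\cdot\om)\ge\xi(\om)\qquad\text{for all }\om\in A.
\]
By Lemma \ref{lem:loc} and the choice of $\delta$, the set $\Om_0$ is not small.

(i) \emph{An increasing union of small sets is small.} Let $A_n\uparrow A$, with corresponding portfolios $(\bl^n,H^n)\in\Kc$. We have $|\lambda^n_t(x)|\le N(|x|+\mu_1(|x|))$. By Arzel\`a--Ascoli and dominated convergence, we may assume that each $\lambda^n_t$ converges pointwise to an $N$-Lipschitz function $\lambda_t$ with $\mu_t(\lambda_t)=0$. The $H^n$ take values in a fixed finite set, and their paths have at most $2N/\kappa$ discontinuities. Let $H$ be given by Lemma \ref{lem:helly}. The variation is lower semicontinuous under pointwise limits, so $(\bl,H)\in\Kc$. Each $\om\in A$ lies in $A_n$ for large $n$. By \eqref{eq:conv}, its superhedging inequality passes to the limit along the subsequence attached to $\om$.

(ii) \emph{If $g$ is a convex combination of tests, then $\{\om\in\Om_0:\xi<z+Ng\}$ is small.} We can write $Ng(\om)=\bl(\om)+(H\cdot\om)$, with $\bl$ as in the definition of $\Kc$ and with coordinates $H^i=U^i-W^i$. Here $U^i$ and $W^i$ are non-negative non-decreasing elementary processes with $\sum_i(U^i+W^i)\le N$. Round each of them down to a multiple of $\kappa$, and call the resulting strategy $\widetilde H$. Then
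\[
(\bl,\widetilde H)\in\Kc,\qquad|H-\widetilde H|\le\sqrt d\,\kappa,\qquad V(H-\widetilde H)\le4N .
\]
For $\om\in\Om_0$, let $\hat\om:=\om_{\tau_k}$ on $[\tau_k,\tau_{k+1})$. This path is within $\eta$ of $\om$ and has at most $L$ jumps, each of size at most $2R$. Splitting $\om=(\om-\hat\om)+\hat\om$ and using \eqref{eq:V},
\[
|(H\cdot\om)-(\widetilde H\cdot\om)|\le4N\eta+2RL\sqrt d\,\kappa\le\delta ,
\]
which proves the claim.

(iii) \emph{Separation.} By Theorem \ref{th:polish}, equip $\Om_0$ with a Polish topology, with the same Borel sets, for which $\xi$ and all tests are continuous. By (i) and Lemma \ref{lem:choquet}, there is a compact set $C\subseteq\Om_0$ with no small open neighbourhood. The sets in (ii) are open and small, so none of them contains $C$. Thus $\max_C(\xi-z-Ng)\ge0$ for every convex combination $g$ of tests.

The functions $\xi-z-Ng$ therefore form a convex set of continuous functions on $C$ that is disjoint from the open cone of strictly negative functions. The Hahn--Banach and Riesz theorems give a probability measure $\Q$ on $C$ under which they all have non-negative mean.
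\end{proof}

\subsection{Correction of the marginals and conclusion}

\begin{Lemma}\label{lem:marg}
Let $M^n$ be c\`adl\`ag martingales, on filtered probability spaces satisfying the usual conditions, with $\Wc_1(\Lc(M^n_t),\mu_t)\to0$ for all $t\in\T$. Along a subsequence, the spaces and filtrations can be enlarged to carry martingales $\widetilde M^n$ with laws in $\Mc(\bm)$ such that $\|M^n-\widetilde M^n\|\to0$ in probability.
\end{Lemma}

\begin{proof}
Let $(\Fc^n_u)$ be the filtration of $M^n$. The laws of $(M^n_t)_{t\in\T}$ are $\Wc_1$-relatively compact. By Theorem \ref{th:BBP}, along a subsequence there are a filtered process $(Z_t,\Gc_t)_{t\in\T}$ and bicausal couplings with $(M^n_t,\Fc^n_t)_{t\in\T}$ under which $\E|M^n_t-Z_t|\to0$. In particular $\Lc(Z_t)=\mu_t$.

We work under the $n$-th coupling. For $u\in[0,1]$, let $\Gc_u:=\Gc_t$, where $t$ is the last point of $\T\cap[0,u]$, and let $\Gc_u$ be trivial if there is no such point. Let $\Hc_u$ be the completion of $\Fc^n_u\vee\Gc_u$. By bicausality, $\Fc^n_1$ and $\Gc_u$ are conditionally independent given $\Fc^n_u$. Hence
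\[
\E[UW\mid\Hc_u]=W\,\E[U\mid\Fc^n_u]
\]
for $U$ integrable and $\Fc_1^n$-measurable, and $W$ bounded and $\Gc_u$-measurable. This shows that $M^n$ is an $(\Hc_u)$-martingale. It also shows that $(\Hc_u)$ is right-continuous, because $(\Fc^n_u)$ is right-continuous, $(\Gc_u)$ is locally constant to the right, and such products $UW$ span a dense subspace of $L^1(\Fc^n_1\vee\Gc_u)$.

The other half of bicausality gives $\E[Z_1\mid\Hc_t]=\E[Z_1\mid\Gc_t]$ for $t\in\T$. Therefore
\[
\E\big|\E[Z_1\mid\Gc_t]-Z_t\big|\le\E|Z_1-M^n_1|+\E|M^n_t-Z_t|\longrightarrow0 .
\]
The left-hand side does not depend on $n$, so it vanishes. Let $\widetilde M^n$ be a c\`adl\`ag version of $\E[Z_1\mid\Hc_u]$. Then $\widetilde M^n_t=Z_t$ for $t\in\T$. Doob's inequality bounds the probability of $\{\|M^n-\widetilde M^n\|>\eps\}$ by $\E|M_1^n-Z_1|/\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
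By Lemma \ref{lem:weak}, it suffices to show that $\pp_\eps\ge z$ for all $\eps>0$ and $z<\dd$. Let $\Q_N$ be given by Proposition \ref{prop:Q}. Since $0$ is a test,
\[
\E^{\Q_N}[\xi]\ge z,\qquad\E^{\Q_N}[g]\le\gamma_N:=(\|\xi\|_\infty-z)/N\quad\text{for every test }g.
\]
The tests of the first kind and the Kantorovich--Rubinstein theorem give $\Wc_1(\Q_N\circ X_t^{-1},\mu_t)\le\gamma_N$ for $t\in\T$.

The bound for tests of the second kind extends to all disjoint sets $A_j\in\Fc_{q_j}$. Indeed, we may approximate $A_j$ in $\Q_N$-measure by sets of $\mathcal A_{q_j}$, and then remove from each approximating set the earlier ones. Put $m_q:=\E^{\Q_N}[X_1\mid\Fc_q]$. Taking $n=1$ gives $\E^{\Q_N}|m_q-X_q|\le2d\gamma_N$. Next fix $c>0$, and let $A_j$ be the event that $j$ is the first index with $\pm(m^i_{q_j}-X^i_{q_j})>c$. This gives $\Q_N[\bigcup_jA_j]\le\gamma_N/c$. Exhausting the rationals,
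\[
\Q_N\Big[\sup_{q}|m_q-X_q|>c\sqrt d\,\Big]\le2d\gamma_N/c .
\]

Let $M^N$ be the c\`adl\`ag martingale with terminal value $X_1$ in the usual augmentation of $(\Fc_t)$ under $\Q_N$. Then $M^N_t=\lim_{q\downarrow t}m_q$ for $t<1$. Hence $\|M^N-X\|\to0$ in probability, and $\E^{\Q_N}|M^N_t-X_t|\le2d\gamma_N$ by Fatou's lemma. So Lemma \ref{lem:marg} applies. Along a subsequence, it gives martingales $\widetilde M^N$ with laws in $\Mc(\bm)$ such that $\|X-\widetilde M^N\|\to0$ in probability.

Let $\theta:=\inf\{t:|X_t-\widetilde M^N_t|>\eps\}$. Define $Y^N_t:=X_t$ for $t<\theta$ and $Y^N_t:=\widetilde M^N_t$ for $t\ge\theta$. Then $(Y^N,\widetilde M^N)$ is an $\eps$-plan, and $Y^N=X$ with probability tending to one. Since $\xi$ is bounded, $\pp_\eps\ge z$.
\end{proof}

\section{The dualities $\pp=\dd$ and $\pp=\dd^\ell$}

By Lemma \ref{lem:weak}, $\pp\le\dd\le\dd^\ell$. We prove the reverse inequalities.

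\begin{proof}[Proof of Theorem \ref{th:regular}(i)]
Let $h_R$ be a modulus of continuity of $\xi$ on $\{\|\om\|\le R+1\}$. For an $\eps$-plan with $\eps\le1$, Doob's inequality gives
\[
\E[\xi(Y)]\le\E[\xi(M)]+h_R(\eps)+2\|\xi\|_\infty\,\mu_1(|x|)/R .
\]
Let $\eps\to0$ and then $R\to\infty$. We get $\pp_{0+}\le\pp$, and Theorem \ref{th:main} concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:regular}(ii)]
We apply the compactness argument of \cite[Proposition 4.3]{GTT} to $\eps$-plans. We may assume $\dd:=\dd(\bm,\xi)>-\infty$. Let $\xi_n:=\xi\vee(-n)$, which also satisfies (S) and (T1). By Theorem \ref{th:main}, there are $\frac1n$-plans $(Y^n,M^n)$ with $\E[\xi_n(Y^n)]\ge\dd-\frac1n$. Fix a small $a$, and put $\widetilde Y^n:=Y^n\circ f_a$ and $\widetilde M^n:=M^n\circ f_a$. Then $\Lc(\widetilde M^n)\in\Mc(\bm)$ and $\|\widetilde Y^n-\widetilde M^n\|\le\frac1n$. By (T1),
\[
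\E[\xi_n(\widetilde Y^n)]\ge\dd-\tfrac1n-c\,\alpha(a),\qquad c:=1+(m+2)(1+\mu_1(|x|)).
\]

For large $n$, each upcrossing of a given interval by a coordinate of $\widetilde Y^n$ is an upcrossing of its middle third by the same coordinate of $\widetilde M^n$. By Doob's inequalities, Theorem \ref{th:jak} applies. Along a subsequence, we may thus assume that $\widetilde Y^n\to Z$ almost surely in the $S$-topology, with convergence of the finite-dimensional laws outside a countable subset of $[0,1)$.

The martingales $\widetilde M^n$ are uniformly integrable and have the same finite-dimensional limits. So $Z$ is a martingale. Each $\widetilde Y^n$ is constant on a fixed interval to the right of $t_i$, for $i<m$. Since $S$-convergence implies convergence of time averages and of terminal values, $\widetilde Y^n_{t_i}\to Z_{t_i}$ for all $i\le m$. Hence $\Lc(Z)\in\Mc(\bm)$. By (S) and Fatou's lemma, $\dd-c\,\alpha(a)\le\E[\xi_k(Z)]$ for every $k$. Let $k\to\infty$ and then $a\to0$ to get $\dd\le\pp$.
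\end{proof}

\begin{proof}[Proof of Theorem \ref{th:regular}(iii)]
Part (i) applies, so it suffices to show that $\dd^\ell\le\dd$. We run a given strategy along a discretized path whose jump times are announced in advance. This device goes back to \cite{DS}.

Let $(\bl,H)$ superhedge $\xi$ and let $\delta\in(0,\frac14)$. Choose $B$ such that $|\xi|\le B$, $V(H)\le B$ and $1+|\lambda_t(x)|\le B(1+|x|)$. Take $R$ from Lemma \ref{lem:loc}. Choose $\eta\le\delta/(2B)$ so small that, on $\{\|\om\|\le R\}$, the values of $\xi$ at two paths within $\rho_\T$-distance $2(m+1)\eta$ differ by at most $\delta$. Take $L$ from Lemma \ref{lem:loc}, and choose $a$ with $\alpha(a)(1+(m+2)R)\le\delta$.

Let $0=\sigma_0<\dots<\sigma_J=\zeta$ list the points of $\{\tau_k:k\ge0\}\cup\T\cup\{\zeta\}$ in $[0,\zeta]$. Then $J\le\bar J:=L+m+1$. For $t\in(t_{i-1},t_i]$, let $\beta(t):=t_{i-1}+(1-a)(t-t_{i-1})$ be the first time at which $b_a$ reaches $t$. For $\kappa>0$, put
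\[
g(t):=\kappa\lceil\beta(t)/\kappa\rceil,\qquad s_0:=0,\qquad s_j:=g(\sigma_j)+j\kappa\quad(1\le j\le J).
\]
The function $g$ is a left-continuous non-decreasing step function. The $s_j$ increase strictly, and $0\le s_j-\beta(\sigma_j)\le(\bar J+1)\kappa$. Choose $\kappa$ such that
\[
(\bar J+1)\kappa<a\min_i(t_i-t_{i-1}),\qquad(m+2R\bar J)(\bar J+1)\kappa\le\eta .
\]
Then $s_j$ and $\beta(\sigma_j)$ both lie in $(t_{i-1},t_i)$ whenever $\sigma_j\in(t_{i-1},t_i]$.

Let $\hat\om$ and $\tilde\om$ be the step paths that move to the value $\om_{\sigma_j}$ at time $\sigma_j$ and at time $s_j$, respectively. Let $\om\in\Om_0$. Then $\|\om-\hat\om\|\le2\eta$, and $\tilde\om=\om$ on $\T$. The path $\hat\om\circ b_a$ moves to $\om_{\sigma_j}$ at time $\beta(\sigma_j)$, so a piecewise linear time change gives $\rho_\T(\hat\om\circ b_a,\tilde\om)\le\eta$. Comparing $\om$, $\hat\om$, $\hat\om\circ b_a$ and $\tilde\om$ in turn, by (Sk), (T2) and (Sk), we obtain $\xi(\om)\le\xi(\tilde\om)+3\delta$.

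For all $\om\in\Om$, define
\[
H'_t(\om):=H_{g(t)+j\kappa}(\tilde\om)\quad\text{for }t\in(\sigma_{j-1},\sigma_j],\qquad H'_t(\om):=0\quad\text{for }t>\zeta .
\]
For such $t$ we have $s_{j-1}<g(t)+j\kappa\le s_j$. So $H'_t$ depends only on $(\sigma_l,\om_{\sigma_l})_{l<j}$ and is predictable. Thus $H'$ is elementary and left-continuous. It samples $H(\tilde\om)$ at non-decreasing times, so $V(H')\le B$. For $\om\in\Om_0$ we have $(H'(\om)\cdot\hat\om)=(H\cdot\tilde\om)$, and hence
\[
\bl(\om)+(H'\cdot\om)\ge\bl(\tilde\om)+(H\cdot\tilde\om)-2B\eta\ge\xi(\om)-4\delta .
\]
Lemma \ref{lem:loc} now gives $\dd^\ell\le\bm(\bl)+5\delta$.
\end{proof}

\section{Proof of the duality $\pp=\overline\dd$}

By Lemma \ref{lem:weak} and Fatou's lemma, every $f\in\Cc_z$ is Borel and satisfies $\E^\P[f]\le z$ for all $\P\in\Mc(\bm)$. Hence $\pp\le\overline\dd$.

For the converse we may assume that $\xi$ is bounded. Indeed, if $z>\pp(\bm,\xi)$ and $f_n\in\Cc_z$ dominates $\xi\wedge n$, then $\liminf_nf_n\in\Cc_z$ dominates $\xi$. Since $\pp\ge0$, it suffices to fix $0\le z<\overline\dd(\bm,\xi)$ and to find $\P\in\Mc(\bm)$ with $\E^\P[\xi]\ge z$.

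Let $\T'$ be the set of $t\in\T\setminus\{1\}$ for which $(t,t']\cap\T=\emptyset$ for some $t'>t$, and fix such a $t'$ for each $t\in\T'$. The intervals $[t,t')$ are disjoint, so $\T'$ is countable. Let $\Sb$ be a countable dense subset of $[0,1]$ containing $1$, $\T'$ and a dense subset of $\T$. Every $t\in\T\setminus(\T'\cup\{1\})$ is the limit of a strictly decreasing sequence in $\Sb\cap\T$. By Theorem \ref{th:polish}, equip $\Om$ with a Polish metric, with the same Borel sets, for which $\xi$ and the restriction map $r:\om\mapsto(\om_s)_{s\in\Sb}$ are continuous.

\medskip\noindent(i) \emph{A sub-probability with large payoff.} Call $A\subseteq\Om$ small if $f\ge\xi\1_A$ for some $f\in\Cc_z$. Taking lower limits shows that increasing unions of small sets are small, and $\Om$ is not small. Lemma \ref{lem:choquet} gives a compact set $C$ whose open $\frac1k$-neighbourhoods $U_k$ are not small.

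Let $\T_k\uparrow\Sb\cap\T$ be finite sets containing $1$, and put $\bm^k:=(\mu_t)_{t\in\T_k}$. A portfolio that superhedges $\xi\1_{U_k}$ has a non-negative gain. Therefore $\dd(\bm^k,\xi\1_{U_k})\ge z$. By Theorem \ref{th:main}, there are $\frac1k$-plans $(Y^k,M^k)$ for $\bm^k$ such that
\[
\nu_k(\xi)\ge z-\tfrac1k,\qquad\text{where $\nu_k$ is the restriction of $\Lc(Y^k)$ to $U_k$.}
\]
Each $\nu_k$ can be moved onto the compact set $C$ by a Borel map that displaces points by at most $2/k$. So a subsequence of $(\nu_k)$ converges weakly to a sub-probability $\nu$ on $C$, and $\nu(\xi)\ge z$.

\medskip\noindent(ii) \emph{A martingale indexed by $\Sb$.} The variables $M^k_s$ are dominated by $\mu_1$ in convex order, so they are uniformly integrable. Along a further subsequence, $r(M^k)$ converges in law to a process $(Z_s)_{s\in\Sb}$. It is a martingale in its own filtration $(\Gc_s)$, and $\Lc(Z_s)=\mu_s$ for $s\in\Sb\cap\T$. The sequence $r(Y^k)$ has the same limit in law, and $\Lc(r(Y^k))\ge\nu_k\circ r^{-1}$. Hence
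\begin{equation}\label{eq:dom}
\Lc(Z)\ge\nu\circ r^{-1}.
\end{equation}

\medskip\noindent(iii) \emph{A c\`adl\`ag martingale with the right marginals.} Almost surely, $Z$ has one-sided limits along $\Sb$ at every point. Put $Z_{1+}:=Z_1$, and recall that $Z_{u+}=\E[Z_1\mid\Gc_{u+}]$ for $u<1$. The process $Z_{u+}$ may have the wrong law at times of $\T'$. We repair this by postponing the jumps that occur immediately after these times. With $B_t:=\{Z_{t+}\ne Z_t\}$, define
\[
M_u:=\begin{cases}Z_t&\text{on $B_t$, if $u\in[t,t')$ with $t\in\T'$,}\\ Z_{u+}&\text{in all other cases.}\end{cases}
\]
Since the intervals $[t,t')$ are disjoint and $Z$ has one-sided limits, $M$ is c\`adl\`ag. For $t\in\T'\cup\{1\}$ we have $M_t=Z_t$. For the other $t\in\T$ we have $M_t=Z_{t+}$, which has law $\mu_t$ by right-continuity of $\bm$.

To check the martingale property, let $u<1$ and let $G$ be a bounded Borel function of $(M_v)_{v\le u}$. Then $G$ is $\Gc_{u+}$-measurable. If $u$ lies in no interval $[t,t')$, it follows that $\E[G(M_1-M_u)]=0$. If $u\in[t,t')$, the same argument gives $\E[G(M_1-M_u)\1_{B_t^c}]=0$. On $B_t$, the variable $G$ coincides with a bounded $\Gc_t$-measurable variable $G'$. As $B_t\in\Gc_{t+}$,
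\[
\E[G(M_1-M_u)\1_{B_t}]=\E[G'(Z_{t+}-Z_t)\1_{B_t}]=\E[G'(Z_{t+}-Z_t)]=0 .
\]
Thus $\P:=\Lc(M)$ belongs to $\Mc(\bm)$.

Finally, $M$ is a Borel function of $Z$, and $M=\om$ whenever $Z=r(\om)$ for some $\om\in\Om$. By \eqref{eq:dom}, $\P\ge\nu$. Since $\xi\ge0$, we conclude that $\E^\P[\xi]\ge\nu(\xi)\ge z$. This proves Theorem \ref{th:complete}.\qed

\appendix
\section{Appendix}

\subsection{Polish topologies and capacitability}

\begin{Theorem}[{\cite[Section 13]{Kechris}}]\label{th:polish}
Given countably many real Borel functions on a Borel subset of a Polish space, this subset carries a Polish topology, with the same Borel sets, for which they are all continuous.
\end{Theorem}

The next lemma is the core of the usual proof of Choquet's theorem.

\begin{Lemma}\label{lem:choquet}
In a Polish space, consider a family of sets, called small, that is stable under taking subsets and increasing countable unions. If the whole space is not small, then some compact set has no small open neighbourhood.
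\end{Lemma}

\begin{proof}
Fix a complete metric. For each $k$, countably many closed balls of radius $1/k$ cover the space. By induction, choose finite unions $F_k$ of such balls so that $C_k:=F_1\cap\dots\cap F_k$ is not small. The set $C:=\bigcap_kC_k$ is closed and totally bounded, hence compact. Any sequence $x_k\in C_k$ has a Cauchy subsequence, whose limit lies in $C$. So every open set containing $C$ contains some $C_k$.
\end{proof}

\subsection{Two compactness theorems}

\begin{Theorem}[Bartl, Beiglb\"ock \& Pammer {\cite[Theorems 1.2 and 1.7]{BBP}}]\label{th:BBP}
Let $\T\ni1$ be a finite subset of $[0,1]$. Let $(Z^n_t,\Fc^n_t)_{t\in\T}$ be adapted $\R^d$-valued processes on filtered probability spaces, with $\Wc_1$-relatively compact laws. Then there are a subsequence, a filtered process $(Z_t,\Gc_t)_{t\in\T}$ and bicausal couplings of the underlying spaces under which $\sum_t\E|Z^n_t-Z_t|\to0$. Bicausal means that, for each $t\in\T$, $\Fc^n_1$ and $\Gc_t$ are conditionally independent given $\Fc^n_t$, and $\Gc_1$ and $\Fc^n_t$ are conditionally independent given $\Gc_t$.
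\end{Theorem}

\begin{Theorem}[Jakubowski \cite{Jak,Jak2}]\label{th:jak}
Let $Y^n$ be c\`adl\`ag processes. Suppose that $(\|Y^n\|)_n$ is tight and that, for each coordinate and each interval, the numbers of upcrossings are tight. Then, along a subsequence, copies of the $Y^n$ converge almost surely in the $S$-topology to a c\`adl\`ag process, and the finite-dimensional laws converge outside a countable subset of $[0,1)$. Convergence in the $S$-topology implies convergence of $\om_1$ and of $\int_s^t\om_u\,du$ for all $s<t$.
\end{Theorem}

\end{document}
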